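# Optimal Scheduling of Elastic and Inelastic Jobs and of the Two-Class Two-Server Queue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two classes of exponential jobs arrive as Poisson processes to a multiserver system with preemption. Favoring short jobs increases the current departure rate but can leave servers idle later. We study this trade-off for the discounted and average cost criteria. We first consider $k$ servers shared by elastic jobs, which can use any number of servers, and inelastic jobs, which can use one. Berg, Harchol-Balter, Moseley, Wang and Whitehouse left open the optimal policy when elastic jobs are smaller on average. We prove that, for every $k$ and every stable load, it is optimal to prioritize inelastic jobs exactly when the number of elastic jobs is at most a threshold depending on the number of inelastic jobs. Neither static priority policy ever minimizes mean response time, and the better of the two loses a factor $\Theta(\sqrt k)$ in the worst case. In heavy traffic the thresholds grow logarithmically, and we compute the leading constant. We then consider nonparallelizable jobs on two servers of arbitrary speeds. There, it is optimal to follow the $c\mu$ rule except in a finite set below a nonincreasing switching curve.

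## 1 Introduction

On a single server, the $c\mu$ rule minimizes linear holding costs [6]. On parallel servers without arrivals, serving exponential jobs in order of shortest expected processing time (SEPT) minimizes expected flow time [15]. With both arrivals and several servers, a second consideration matters: the jobs kept in the queue determine how much capacity can be used later.

Berg, Dorsman and Harchol-Balter [1] identified this conflict for parallelizable jobs. Berg et al. [2] isolated it in a model with elastic and inelastic jobs. They proved that *Inelastic-First* (IF) minimizes mean response time when elastic jobs are at least as large on average as inelastic ones. In the opposite case, they showed that *Elastic-First* (EF) can outperform IF, and they left the optimal policy open [2, Section 4].

Later results covering that case are asymptotic. In [3], favoring the least parallelizable jobs is shown to be asymptotically optimal in lighter many-server regimes, and favoring short jobs in heavier ones. That paper also proposes switching between the two rules according to the total number of jobs. A mean-field analysis of malleable jobs is given in [11].

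For two classes of nonparallelizable jobs, Chang, Nelson and Pinedo [7] proved that a threshold policy is optimal on identical machines *without arrivals*. With arrivals, Hordijk and Koole [9] proved optimality of the $c\mu$ rule when it favors the longer jobs, so that the conflict is absent. Hajek [8] and Verloop and Núñez-Queija [14] obtained switching curves in two-class models whose service capacities depend only on which queues are nonempty.

We obtain exact results, with arrivals and at every stable load, for two models:

- For elastic and inelastic jobs, a threshold policy is optimal (Theorem 1). It agrees with EF outside an explicit finite triangle. This answers the question of [2].
- For two classes on two servers of arbitrary speeds, a monotone switching curve is optimal (Theorem 2).

In the first model, we also show that both static priorities are always suboptimal for mean response time, determine the order of their worst-case loss, and compute the thresholds to first order in heavy traffic. In the second, we show that SEPT is suboptimal at high load.

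We use the standard method of propagating inequalities through the dynamic programming operator [10]. The main step is a closed recursion for the advantage of serving one class rather than the other. Such weighted differences of the value function are classical in exponential scheduling [15], and the recursion resembles Berry's recursion for the two-armed bandit [4].

Section 2 presents the models and the recursion. Sections 3 and 4 treat the two models, and Section 5 concludes. The longer computations are in the appendices.

## 2 Model Description

Class $i\in\{1,2\}$ jobs arrive at Poisson rate $\lambda_i>0$ and have exponential sizes of rate $\mu_i$. Each costs $h_i>0$ per unit time. Arrivals and sizes are independent, and the scheduler observes classes but not sizes.

The state $z=(x,y)\in\mathbb N^2$ counts the jobs of classes 1 and 2. The total capacity is $k$, and the admissible allocations are
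$$U(z)=\{u\ge0:\ u_1\le r_1(x),\ u_2\le r_2(y),\ u_1+u_2\le k\}.$$
Under $u$, class $i$ departures occur at rate $\mu_iu_i$. We study two cases.

- **Model E.** There are $k\ge2$ unit-speed servers. Class 1 is elastic and class 2 is inelastic: $r_1(x)=k\mathbf 1_{\{x\ge1\}}$ and $r_2(y)=\min(y,k)$. We set $m=k$.
- **Model T.** There are two servers of speeds $s_1\ge s_2>0$, and $k=s_1+s_2$. A job uses one server at a time. Thus $r_1=r_2=r$, with $r(0)=0$, $r(1)=s_1$ and $r(j)=k$ for $j\ge2$. We set $m=2$.

Let $\mathcal I=\{(x,y):x,y\ge1\}$ and $\mathcal B=\{(0,y):1\le y<m\}$. In both models,
$$r_1(x)+r_2(y)\ge k\quad\text{on }\mathcal I.\tag{1}$$

Write $a_i=\lambda_i/\mu_i$. We assume that
$$\rho=\frac{a_1+a_2}{k}<1,\qquad \delta=\mu_1h_1-\mu_2h_2>0.$$
By Little's law, the case $h_1=h_2=1$ corresponds to mean response time. In Model E, $\delta>0$ is then exactly the open case $\mu_1>\mu_2$. In Model T, the assumption excludes a tie and fixes the labels.

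We choose the time unit so that $\lambda_1+\lambda_2+k(\mu_1+\mu_2)=1$ and use the equivalent uniformized chain. We minimize either the discounted cost, with factor $\theta\in(0,1)$, or the limit superior of the average cost, which we denote by $\theta=1$.

Let $D_iv(z)=\mu_i(v(z)-v(z-e_i))$ if $z_i\ge1$, and $D_iv(z)=0$ otherwise. The dynamic programming operator is
$$L^\theta v(z)=h\cdot z+\theta\big[\lambda_1v(z+e_1)+\lambda_2v(z+e_2)+k(\mu_1+\mu_2)v(z)-Gv(z)\big],$$
where
$$Gv(z)=\max_{u\in U(z)}\{u_1D_1v(z)+u_2D_2v(z)\}.$$
The *switching function* of $v$ is $Sv=D_1v-D_2v$. A policy is *nonidling* if it always uses capacity $\min(k,r_1(x)+r_2(y))$. We write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$.

### 2.1 Preliminaries

For $\theta<1$, the optimal cost is $v_\theta=\lim_j(L^\theta)^j0$. It solves $v_\theta=L^\theta v_\theta$, and any stationary policy attaining the maximum in $Gv_\theta$ is optimal [13, Chapter 4]. Since at most one job arrives per step, $v_\theta$ has at most linear growth.

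**Lemma 1.** *If $v$ is nondecreasing in both coordinates, then so is $L^\theta v$.*

*Proof.* The cost and arrival terms are nondecreasing. Put $M=k(\mu_1+\mu_2)v-Gv$, and let $u$ attain the maximum at $z+e_1$. Then $M(z+e_1)$ is a nonnegative combination of values of $v$. Since $(0,u_2)\in U(z)$, monotonicity gives
$$M(z+e_1)\ge\mu_2u_2v(z-e_2)+\big(k(\mu_1+\mu_2)-\mu_2u_2\big)v(z)\ge M(z).$$
The other coordinate is symmetric. ∎

Let $W=x/\mu_1+y/\mu_2$ and $\varepsilon=k(1-\rho)$. Under a stationary nonidling policy, the chain is irreducible, and $W$ has bounded jumps and drift $-\varepsilon$ outside a finite set. The Foster–Lyapunov criterion [12, Chapter 14], applied to powers of $W$, shows that the stationary law has all moments. It also shows that the expected cost of reaching $0$ from $z$ is $O(1+|z|^2)$.

Let $I=k-u_1-u_2$ be the idle capacity. Setting the stationary drifts of $x$, $y$ and $W^2$ to zero gives
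$$\mathbb Eu_i=a_i,\qquad\mathbb EI=\varepsilon,\qquad \varepsilon\,\mathbb EW=\frac{\lambda_1}{\mu_1^2}+\frac{\lambda_2}{\mu_2^2}+\mathbb E[WI].\tag{2}$$

**Lemma 2.** *Along some sequence $\theta_j\uparrow1$, the functions $v_{\theta_j}-v_{\theta_j}(0)$ converge pointwise to a solution $v_1$ of $g+v_1=L^1v_1$, where $g$ is the optimal average cost. A stationary nonidling policy is average optimal if and only if it attains the maximum in $Gv_1$ at every state.*

*Proof.* This is the usual vanishing discount argument [13]. Follow a fixed stationary nonidling policy until the system empties. Together with Lemma 1, this gives
$$0\le v_\theta(z)-v_\theta(0)\le K(1+|z|^2)$$
uniformly in $\theta$. Take a pointwise convergent subsequence. The discounted equation at $0$ shows that $(1-\theta_j)v_{\theta_j}(0)$ converges to some $g$. Passing to the limit at each state gives $g+v_1=L^1v_1$.

The upper Cesàro limit of a nonnegative sequence is at least its upper Abel limit, so every policy has average cost at least $g$. For a stationary nonidling policy, integrating the equation against its stationary law shows that its cost is
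$$g+\mathbb E[Gv_1-u_1D_1v_1-u_2D_2v_1].$$
Every state has positive probability. Since $v_1$ is nondecreasing, some nonidling policy attains the maximum everywhere. Both claims follow. ∎

For $(x,y)\in\mathcal I$, define
$$\begin{aligned}
P_1w(x,y)={}&\lambda_1w(x+1,y)+\lambda_2w(x,y+1)\\
&+\mu_1\big[(k-r_1(x))w(x,y)+r_1(x-1)w(x-1,y)\big]\\
&+\mu_2\big[r_1(x)w(x,y)+(k-r_1(x))w(x,y-1)\big],\\[2pt]
P_2w(x,y)={}&\lambda_1w(x+1,y)+\lambda_2w(x,y+1)\\
&+\mu_1\big[r_2(y)w(x,y)+(k-r_2(y))w(x-1,y)\big]\\
&+\mu_2\big[(k-r_2(y))w(x,y)+r_2(y-1)w(x,y-1)\big].
\end{aligned}$$
These nonnegative kernels have row sums and column sums at most one. The kernel $P_2$ can leave $\mathcal I$ only by entering $\mathcal B$.

**Lemma 3.** *Let $v$ be nondecreasing and $f=Sv$. On $\mathcal I$, the maximum in $Gv$ is attained by priority to class 1, $u=(r_1(x),k-r_1(x))$, if $f\ge0$. It is attained by priority to class 2, $u=(k-r_2(y),r_2(y))$, if $f\le0$. When $f\ne0$, no other nonidling allocation attains it. Moreover,*
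$$SL^\theta v=\delta+\theta(P_1f^+-P_2f^-)\quad\text{on }\mathcal I.\tag{3}$$

*Proof.* By (1) and $D_iv\ge0$, we may take $u_1+u_2=k$ on $\mathcal I$. The objective is then $kD_2v+u_1f$, with $k-r_2(y)\le u_1\le r_1(x)$. This proves the statements about maximizers. Define
$$\Phi=r_1(x)f^+-(k-r_2(y))f^-,\qquad \Psi=(k-r_1(x))f^+-r_2(y)f^-.$$
Then $\Phi+\Psi=kf$, and
$$Gv=kD_2v+\Phi\quad(y\ge1),\qquad Gv=kD_1v-\Psi\quad(x\ge1).$$
The first formula holds at $x=0$ because $f=-D_2v$ there. The second holds at $y=0$ because $f=D_1v$ there.

Apply $D_1$ to the first formula and $D_2$ to the second. Since $D_1D_2=D_2D_1$, we obtain $SGv=D_1\Phi+D_2\Psi$ on $\mathcal I$. Hence
$$\begin{aligned}SL^\theta v(z)=\delta+\theta\big[&\lambda_1f(z+e_1)+\lambda_2f(z+e_2)\\&+\mu_1(\Psi(z)+\Phi(z-e_1))+\mu_2(\Phi(z)+\Psi(z-e_2))\big].\end{aligned}\tag{4}$$
Separating positive and negative parts gives (3). ∎

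For $\theta\in(0,1]$, write $f_\theta=Sv_\theta$, $n_\theta=f_\theta^-$ and $q_\theta=\max_{\mathcal B}D_2v_\theta$. Lemma 3 gives
$$f_\theta=\delta+\theta(P_1f_\theta^+-P_2n_\theta)\quad\text{on }\mathcal I.\tag{5}$$

**Lemma 4.** *We have $n_\theta\le q_\theta$ on $\mathcal I\cup\mathcal B$. If $(x,y)\in\mathcal I$ and $f_\theta(x,y)\le0$, there is a path of $P_2$-transitions from $(x,y)$ to $\mathcal B$ along which $n_\theta$ increases by at least $\delta$ at each step. In particular,*
$$x+y\le m-1+q_\theta/\delta.$$

*Proof.* By (5), $n_\theta\le\theta P_2n_\theta$ on $\mathcal I$. For $\theta<1$, iteration and linear growth give $n_\theta\le q_\theta$. Lemma 2 extends this bound to $\theta=1$.

If $f_\theta(z)\le0$, then (5) gives $P_2n_\theta(z)\ge n_\theta(z)+\delta$. Some successor $z'$ therefore satisfies $n_\theta(z')\ge n_\theta(z)+\delta$. If $z'\in\mathcal I$, repeat the argument. The path must reach $\mathcal B$ within $q_\theta/\delta$ steps, and each step changes $x+y$ by at most one. ∎

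## 3 Elastic and Inelastic Jobs

This section concerns Model E. We define a class of value functions, identify its optimal decision rules, and show that $L^\theta$ preserves it.

### 3.1 Value Function Properties

**Definition 1.** The class $\mathcal V$ consists of the nondecreasing functions $v$ such that
$$Sv(x+1,y)\ge Sv(x,y)\qquad(x\ge0,\ y\ge1).$$

This class contains zero and is closed under pointwise limits and addition of constants.

### 3.2 Optimal Decision Rule

**Definition 2.** The *threshold rule* with thresholds $T(y)\in\mathbb N\cup\{\infty\}$, $y\ge1$, is the nonidling rule that acts on $\mathcal I$ as follows. If $x\le T(y)$, it gives $\min(y,k)$ servers to inelastic jobs and the rest to elastic jobs. If $x>T(y)$, it gives all servers to elastic jobs.

**Proposition 1.** *If $v\in\mathcal V$, the threshold rule with*
$$T(y)=\sup\{x\ge0:Sv(x,y)\le0\}\tag{6}$$
*attains the maximum in $Gv$ everywhere.*

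*Proof.* The set in (6) is an interval containing zero, so Lemma 3 applies on $\mathcal I$. On the axes, the largest allocation is optimal because $D_iv\ge0$. ∎

### 3.3 Value Function Property Preservation

**Lemma 5.** *If $v\in\mathcal V$, then $L^\theta v\in\mathcal V$.*

*Proof.* By Lemma 1, $L^\theta v$ is nondecreasing. Put $f=Sv$ and $\hat f=SL^\theta v$. The functions
$$\varphi_y(t)=kt^+-(k-r_2(y))t^-,\qquad\psi_y(t)=-r_2(y)t^-$$
are nondecreasing, their sum is $kt$, and $\psi_0=0$. Thus, for each $y\ge1$,
$$J(x,y)=\lambda_2f(x,y+1)+\mu_1\psi_y(f(x,y))+\mu_2\varphi_y(f(x,y))+\mu_2\psi_{y-1}(f(x,y-1))$$
is nondecreasing in $x\ge0$.

Since $f(0,y)\le0$, equation (4) reads, for $x\ge1$,
$$\hat f(x,y)=\delta+\theta\big[\lambda_1f(x+1,y)+\mu_1\varphi_y(f(x-1,y))+J(x,y)\big].\tag{7}$$
Every term is nondecreasing in $x$. It remains to compare $x=0$ with $x=1$.

We have $Gv(0,y)=-\psi_y(f(0,y))$. Applying $-D_2$ to the definition of $L^\theta v$ gives
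$$\hat f(0,y)=-\mu_2h_2+\theta\big[-\lambda_1D_2v(1,y)+\mu_1\varphi_y(f(0,y))+J(0,y)\big].$$
Compare this with (7) at $x=1$. The terms $\mu_1\varphi_y(f(0,y))$ coincide, and
$$-\mu_2h_2\le\delta,\qquad -D_2v(1,y)\le f(1,y)\le f(2,y),\qquad J(0,y)\le J(1,y).$$
Hence $\hat f(0,y)\le\hat f(1,y)$. ∎

### 3.4 Structure of the Optimal Policy

We first record two bounds.

**Lemma 6.** *For every $\theta\in(0,1]$,*
$$q_\theta\le\frac{2h_2}{1-\rho},\qquad f_\theta^+(x,y)\le\ell(x):=\frac{\delta x}{k\mu_1-\lambda_1}\quad\text{on }\mathcal I.$$

*Proof.* It suffices to consider $\theta<1$.

Start from $(0,y)\in\mathcal B$ and tag one job. Schedule the other jobs optimally, using the priority allocations of Lemma 3. Serve the tagged job whenever they leave a server idle. If it departs at time $\tau$, then
$$v_\theta(0,y)-v_\theta(0,y-1)\le h_2\mathbb E\tau.$$
The tagged job is served for at most $1/\mu_2$ steps on average. Before $\tau$, the workload $W$ of the other jobs has drift at most $-\varepsilon+k$ in those steps, and drift $-\varepsilon$ in all others. Its initial value is at most $k/\mu_2$. Therefore $0\le 2k/\mu_2-\varepsilon\,\mathbb E\min(\tau,t)$ for every $t$, which proves the first bound.

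For the second, note that $\ell=\delta+P_1\ell$. By (5), $w=(f_\theta^+-\ell)^+$ satisfies $w\le\theta P_1w$. In Model E, $P_1$ never leaves $\mathcal I$, so iteration gives $w=0$. ∎

**Theorem 1.** *In Model E, a stationary threshold policy is optimal for the discounted cost problem and for the average cost problem. Its thresholds satisfy*
$$T(y)\le\Big(k-1+\frac{2h_2}{\delta(1-\rho)}-y\Big)^+,\qquad T(k-1)\ge T(k)\ge T(k+1)\ge\cdots.$$
*For the average cost, every optimal stationary nonidling policy agrees with it, except possibly at the states $(T(y),y)$.*

*Proof.* Lemma 5 and value iteration give $v_\theta\in\mathcal V$ for $\theta<1$. Lemma 2 then gives $v_1\in\mathcal V$. Proposition 1 proves optimality, and Lemmas 4 and 6 give the bound on $T(y)$.

Fix $y\ge k-1$ and consider the set $\{(x',y'):x'>T(y),\ y'>y\}$. On this set $r_2=k$, so $P_2$ cannot decrease the first coordinate. A path can leave the set only through a state $(x',y)$ with $x'>T(y)$, where $n_\theta=0$. The paths of Lemma 4 cannot do so. Thus $f_\theta>0$ on the set, and $T(y+1)\le T(y)$.

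Finally, suppose that $f_1(x,y)=f_1(x+1,y)=0$ with $(x,y)\in\mathcal I$. All terms of (7) are nondecreasing in $x$ and $\lambda_1>0$, so $f_1(x+2,y)=0$. Repeating this contradicts Lemma 4. Hence $f_1$ can vanish on $\mathcal I$ only at the states $(T(y),y)$. Lemmas 2 and 3 give the last claim. ∎

### 3.5 Comparison with Static Priorities

For the rest of Section 3, take $h_1=h_2=1$, so that $\mu_1>\mu_2$, and consider the average cost. Let $N^{EF}$, $N^{IF}$ and $N^*$ be the mean numbers of jobs under EF, IF and an optimal policy.

**Proposition 2.** *For all $k\ge2$, $\lambda_1,\lambda_2>0$ and $\mu_1>\mu_2$ with $\rho<1$, we have $N^*<\min(N^{EF},N^{IF})$.*

*Proof.* By Lemma 4, $f_1(x,1)>0$ for large $x$, so IF is not optimal. In Appendix A we assume that EF is optimal and derive $f_1(1,1)<0$, a contradiction. ∎

**Proposition 3.** *For $k\ge5$,*
$$\frac{\sqrt k}{8}\le\sup\frac{\min(N^{EF},N^{IF})}{N^*}\le3+\sqrt{k/2},$$
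*where the supremum is over all rates with $\mu_1>\mu_2$ and $\rho<1$.*

*Proof.* The lower bound compares both priorities with a fixed partition of the servers. The upper bound follows from (2). See Appendix B. ∎

### 3.6 Computing the Optimal Thresholds in Heavy Traffic

A *heavy-traffic sequence* has fixed capacities and holding costs. Its rates converge to positive limits satisfying $\rho=1$, $\mu_1>\mu_2$ and $\delta>0$.

For $t\in(0,1]$, let $\eta(t)$ be the smaller root of
$$\lambda_2\eta^2-\big(\lambda_2+k\mu_2+\lambda_1(1-t)\big)\eta+k\mu_2=0.$$
Let $A(t)$ be the $k\times k$ tridiagonal matrix with $A_{y,y+1}=\lambda_2$, $A_{y,y-1}=\mu_2(y-1)$ and
$$A_{y,y}=\lambda_1(t-1)+\mu_1(k-y)(t^{-1}-1)-\lambda_2-\mu_2y+\lambda_2\eta(t)\mathbf 1_{\{y=k\}}.$$

**Proposition 4.** *There is a unique $\zeta\in(0,1)$ for which the largest eigenvalue of $A(\zeta)$ is zero. Along a heavy-traffic sequence, $\zeta$ stays away from $0$ and $1$, and for every fixed $y\ge1$,*
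$$T(y)=\frac{\log(1-\rho)}{\log\zeta}+O\Big(\log\log\frac1{1-\rho}\Big).$$

*Proof.* The value $q_1$ has order $(1-\rho)^{-1}$, and the chain with kernel $P_2$ reaches $\mathcal B$ from $(x,y)$ with probability of order $\zeta^x$. Appendix C proves these estimates and uses them to locate the sign change of $f_1$. ∎

## 4 Two Servers

We turn to Model T. Here $\mathcal B=\{(0,1)\}$, and both kernels can leave $\mathcal I$ only from $(1,1)$. We therefore fix $b=f_\theta(1,1)$ and iterate directly on switching functions.

### 4.1 Switching Function Properties

Suppose that $\theta<1$ and $b<0$. For $w:\mathcal I\to\mathbb R$, define
$$Rw(1,1)=b,\qquad Rw=\delta+\theta(P_1w^+-P_2w^-)\quad\text{elsewhere on }\mathcal I.$$
The operator $R$ preserves pointwise order, and $Rf_\theta=f_\theta$.

**Definition 3.** The class $\mathcal K$ consists of the functions $w$ on $\mathcal I$ such that:

- (K1) $w\ge w(1,1)=b$;
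- (K2) $Rw\le w$;
- (K3) $w$ is nondecreasing in $x$;
- (K4) $w^+$ is nondecreasing in $y$.

Properties (K3) and (K4) give the switching curve. The other two are needed to preserve them.

### 4.2 Switching Function Property Preservation

**Lemma 7.** *If $w\in\mathcal K$, then $Rw\in\mathcal K$.*

*Proof.* Since $w^-\le|b|$, we have $Rw\ge\delta-\theta|b|\ge b$ away from $(1,1)$. This gives (K1). Property (K2) follows because $R$ preserves order.

For (K3), the comparison of $(1,1)$ with $(2,1)$ follows from (K1). Consider any other pair $(x,y)$, $(x+1,y)$. The arrival terms in $Rw$ are nondecreasing in $x$. The service terms in $P_2w^-$ are nonincreasing in $x$, since their coefficients do not depend on $x$. The remaining terms are $\mu_1F_1+\mu_2F_2$, where
$$\begin{aligned}F_1(x)&=(k-r(x))w^+(x,y)+r(x-1)w^+(x-1,y),\\F_2(x)&=r(x)w^+(x,y)+(k-r(x))w^+(x,y-1).\end{aligned}$$
Any argument outside $\mathcal I$ has coefficient zero. By (K3) and concavity of $r$,
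$$F_1(x+1)-F_1(x)\ge\big(2r(x)-r(x-1)-r(x+1)\big)w^+(x,y)\ge0.$$
By (K4), (K3) and $r(x+1)=k$,
$$F_2(x)\le kw^+(x,y)\le kw^+(x+1,y)=F_2(x+1).$$
Thus $Rw$ satisfies (K3).

For (K4), it suffices to consider a state with $Rw(x,y)>0$. By (K2), $w(x,y)>0$. By (K3) and (K4), $w$ is then positive at every state coordinatewise above $(x,y)$. Since $r(y+1)=k$, this implies $P_2w^-(x,y+1)=0$. The coefficients of $P_1$ do not depend on $y$, so (K4) gives $P_1w^+(x,y+1)\ge P_1w^+(x,y)$. Hence $Rw(x,y+1)\ge Rw(x,y)$. ∎

### 4.3 Structure of the Optimal Policy

**Theorem 2.** *In Model T, for the discounted and the average cost problems, there are finite thresholds $T(1)\ge T(2)\ge\cdots$, eventually zero, with the following property. The nonidling policy that gives priority to class 2 when $x\le T(y)$, and to class 1 otherwise, is optimal.*

*Proof.* By Lemma 3, priority to class 2 is optimal on
$$\Gamma=\{z\in\mathcal I:f_\theta(z)\le0\},$$
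and priority to class 1 is optimal on the rest of $\mathcal I$. By Lemma 4, $\Gamma$ is finite. We must show that it is downward closed in $\mathcal I$.

Every path in Lemma 4 passes through $(1,1)$. If $b\ge0$, it follows that $\Gamma\subseteq\{(1,1)\}$, and we are done.

Suppose that $b<0$ and $\theta<1$. Choose $\kappa\in(\theta,1)$ and put $\|w\|=\sum_{\mathcal I}\kappa^{x+y}|w(x,y)|$. Both kernels have column sums at most one and change $x+y$ by at most one. Also $|s^+-t^+|+|s^--t^-|=|s-t|$. Therefore
$$\|Rw-Rw'\|\le\frac\theta\kappa\|w-w'\|.$$
Let $w_0$ equal $b$ at $(1,1)$ and $\delta/(1-\theta)$ elsewhere. Then $w_0\in\mathcal K$. Since $w_0$ and $f_\theta$ have finite norm, $R^jw_0\to f_\theta$ pointwise. By Lemma 7, $f_\theta$ satisfies (K3) and (K4).

If $\theta=1$ and $b<0$, then $f_{\theta_j}(1,1)<0$ for large $j$, and these two properties pass to the limit. In either case they imply that $\Gamma$ is downward closed. ∎

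Although it is finite at each load, $\Gamma$ eventually contains any given state of $\mathcal I$ in heavy traffic.

**Proposition 5.** *Along a heavy-traffic sequence in Model T, $f_1(z)\to-\infty$ for every $z\in\mathcal I$. In particular, the $c\mu$ rule is eventually not average optimal. For $h_1=h_2$, this applies to SEPT.*

*Proof.* A bounded value of $f_1(1,1)$ would force a bounded average cost. Negativity at $(1,1)$ then propagates through $P_2$. See Appendix D. ∎

## 5 Conclusion

We proved that a threshold policy is optimal for elastic and inelastic jobs in the case left open in [2]. It strictly improves on both static priorities for mean response time, and its thresholds have explicit first-order growth in heavy traffic. For two classes on two servers, the same recursion yields a monotone switching curve that encloses finitely many states.

We have not obtained a closed formula for the thresholds at a fixed load. In Model E, we proved that $T(y)$ is nonincreasing only for $y\ge k-1$. For nonparallelizable jobs on three or more servers, condition (1) fails, and our results do not determine the structure of the optimal policy.

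## References

1. Berg, B., Dorsman, J.-P., Harchol-Balter, M.: Towards optimality in parallel scheduling. Proc. ACM Meas. Anal. Comput. Syst. 1(2) (2017). arXiv:1707.07097
2. Berg, B., Harchol-Balter, M., Moseley, B., Wang, W., Whitehouse, J.: Optimal resource allocation for elastic and inelastic jobs. Proc. SPAA (2020). arXiv:2005.09745
3. Berg, B., Moseley, B., Wang, W., Harchol-Balter, M.: Asymptotically optimal scheduling of multiple parallelizable job classes. arXiv:2404.00346 (2024)
4. Berry, D.A.: A Bernoulli two-armed bandit. Ann. Math. Statist. 43, 871–897 (1972)
5. Berman, A., Plemmons, R.J.: Nonnegative Matrices in the Mathematical Sciences. SIAM (1994)
6. Buyukkoc, C., Varaiya, P., Walrand, J.: The $c\mu$ rule revisited. Adv. Appl. Probab. 17, 237–238 (1985)
7. Chang, C.-S., Nelson, R., Pinedo, M.: Scheduling two classes of exponential jobs on parallel processors: structural results and worst-case analysis. Adv. Appl. Probab. 23 (1991). doi:10.2307/1427684
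8. Hajek, B.: Optimal control of two interacting service stations. IEEE Trans. Automat. Control 29, 491–499 (1984)
9. Hordijk, A., Koole, G.: On the optimality of LEPT and $\mu c$ rules for parallel processors and dependent arrival processes. Adv. Appl. Probab. 25, 979–996 (1993)
10. Koole, G.: Monotonicity in Markov reward and decision chains: theory and applications. Found. Trends Stoch. Syst. 1(1) (2007)
11. Li, Z., Harchol-Balter, M., Berg, B.: Mean field optimal core allocation across malleable jobs. arXiv:2602.01411 (2026)
12. Meyn, S.P., Tweedie, R.L.: Markov Chains and Stochastic Stability. Springer (1993)
13. Sennott, L.I.: Stochastic Dynamic Programming and the Control of Queueing Systems. Wiley (1999)
14. Verloop, I.M., Núñez-Queija, R.: Asymptotically optimal parallel resource assignment with interference. Queueing Syst. 65, 43–92 (2010)
15. Weiss, G., Pinedo, M.: Scheduling tasks with exponential service times on non-identical processors to minimize various cost functions. J. Appl. Probab. 17, 187–202 (1980)

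## Appendices

We write $v=v_1$, $f=f_1$ and $n=n_1$. Thus $v(0)=0$, and the optimality equation is
$$g=h\cdot z+\sum_{i=1}^2\lambda_i\big(v(z+e_i)-v(z)\big)-Gv(z).\tag{8}$$

### A Proof of Proposition 2

Suppose that EF is optimal. By Lemmas 2 and 3, $f\ge0$ on $\mathcal I$.

Put $w(x,y)=v(x,y+1)-v(x,y)\ge0$. Taking differences in (8) gives
$$w=1+P^{EF}w-\mu_2\mathbf 1_{\{x=0,\ y<k\}}w,$$
where $P^{EF}$ is the transition kernel of EF. By iteration, $w$ is at least the mean lifetime of the EF chain killed at rate $\mu_2$ on $\{x=0,\ y<k\}$.

Killing on all of $\{x=0\}$ can only shorten this lifetime. Under EF, $x$ is an M/M/1 queue with mean busy period $1/(k\mu_1-\lambda_1)$. Therefore
$$D_2v(0,1)=\mu_2w(0,0)\ge1+\frac{\lambda_1}{k\mu_1-\lambda_1}=\frac{k\mu_1}{k\mu_1-\lambda_1}.\tag{9}$$

Set $d(x)=\ell(x)-f(x,1)$ for $x\ge1$, and $d(0)=\frac{k-1}{k}D_2v(0,1)$. By Lemma 6, $d\ge0$. Subtract (5) from $\ell=\delta+P_1\ell$ and discard the nonnegative term $\lambda_2(\ell(x)-f(x,2))$. This gives
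$$(\lambda_1+\lambda_2+k\mu_1)d(x)\ge\lambda_1d(x+1)+k\mu_1d(x-1)\qquad(x\ge1).$$
Hence $d(1)\ge\xi d(0)$. Here $\xi$ is the probability that a walk with upward rate $\lambda_1$, downward rate $k\mu_1$ and killing rate $\lambda_2$ reaches $0$ from $1$.

Conditioning on the first jump gives $(1-\xi)(k\mu_1-\lambda_1\xi)=\lambda_2\xi$. Since $\rho<1$,
$$1-\xi\le\frac{\lambda_2}{k\mu_1-\lambda_1}<\frac{\mu_2}{\mu_1}.$$
Together with (9), this yields
$$f(1,1)=\ell(1)-d(1)\le\frac{\mu_1-\mu_2-\xi(k-1)\mu_1}{k\mu_1-\lambda_1}<0,$$
a contradiction. ∎

### B Proof of Proposition 3

*Lower bound.* Let $j=\lfloor\sqrt k\rfloor$, $a_1=k-2j$ and $a_2=j/2$. Reserve $j$ servers for inelastic jobs and the rest for elastic jobs. The M/M/1 and M/M/$j$ formulas give
$$N^*\le\frac{k-2j}{j}+\frac j2+1\le\frac{3j}2+1\le2\sqrt k.$$

Under EF, an inelastic job is served only when $x=0$. As in (9), its mean response time is at least $k/(2j\mu_2)$. Little's law gives $N^{EF}\ge k/4$.

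Under IF, $y$ is an M/M/$k$ queue with offered load $j/2$. Thus $\pi=\mathbb P(y\ge k)>0$ depends only on $k$. An elastic job arriving when $y\ge k$ waits at least $1/(k\mu_2)$ on average. Hence $N^{IF}\ge\pi a_1\mu_1/(k\mu_2)$, which exceeds $k/4$ when $\mu_1/\mu_2$ is large.

*Upper bound.* Put $X=a_1/(k-a_1)$. Under EF, $\mathbb Ex=X$, and no policy has a smaller value. Also $\mathbb Ey\ge\mathbb Eu_2=a_2$. Thus $N^*\ge X+a_2$.

We have $x+y=\mu_2W+(1-\mu_2/\mu_1)x$. Under EF, $I>0$ implies $x=0$ and $y=u_2<k$. Applying (2) to EF and to the optimal policy therefore gives
$$N^{EF}-N^*\le\frac{\mathbb E^{EF}[yI]}{\varepsilon}\le\min\Big(k,\frac{ka_2}{\varepsilon}\Big).$$
Since $a_2+\varepsilon=k-a_1$, this minimum is at most
$$\frac{2ka_2}{a_2+\varepsilon}=2a_2(1+X)\le2N^*+\frac{(N^*)^2}{2}.$$
Consequently,
$$N^{EF}-N^*\le2N^*+\min\big(k,(N^*)^2/2\big)\le\big(2+\sqrt{k/2}\big)N^*.\qquad∎$$

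### C Proof of Proposition 4

Fix $y$. The positive constants $c$ and $K$ may change between occurrences. They do not depend on $x$ or on the position in the heavy-traffic sequence.

*Hitting probabilities.* Let $(X_t,Y_t)$ have kernel $P_2$, with missing mass interpreted as killing. Let $\tau$ be the time at which it is killed or reaches $\mathcal B$. Let $H(x,y)$ be the probability that it reaches $\mathcal B$.

The transitions of $Y_t$ do not depend on $X_t$. The chain is killed with probability $\mu_2$ per step when $Y_t\le k$. Above $k$, $Y_t$ has drift $\lambda_2-k\mu_2$, which stays negative in the limit. Hence $\mathbb E\tau^2\le K$.

The matrix $A(t)$ is irreducible with nonnegative off-diagonal entries. By the Perron–Frobenius theorem [5], its largest eigenvalue is simple, continuous in the parameters, and has a positive eigenvector. At $t=1$ we have $\eta=1$ and all row sums equal $-\mu_2$, so this eigenvalue is $-\mu_2$. It is always at least $A_{1,1}(t)$, which tends to infinity as $t\downarrow0$. Thus it vanishes at some $\zeta\in(0,1)$. The same observations keep all such roots in a compact subset of $(0,1)$ along the sequence.

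Let $\chi$ be the positive null vector of $A(\zeta)$ with $\chi(1)=1$. By compactness, its entries are bounded above and away from zero. Extend it by $\chi(j+1)=\eta(\zeta)\chi(j)$ for $j\ge k$. Substitution shows that the bounded function $\zeta^x\chi(y)$ is $P_2$-harmonic on $\mathcal I$. Optional stopping gives
$$\zeta^x\chi(y)=\mathbb E[\chi(Y_\tau);\ \mathcal B\text{ is reached}].$$
Therefore
$$c\,\zeta^x\le H(x,y)\le K\zeta^x.\tag{10}$$
For any fixed rates, (10) determines $\zeta$ from $H$. This proves uniqueness.

*Upper bound.* The function $n$ is bounded on $\mathcal I\cup\mathcal B$ and satisfies $n\le P_2n$ on $\mathcal I$. Hence $n\le q_1H$. If $x\ge1$ and $f(x,y)\le0$, then (5), Lemma 6 and (10) give
$$\delta\le P_2n(x,y)\le q_1H(x,y)\le\frac{K\zeta^x}{1-\rho}.$$
Thus $T(y)\le\log(1-\rho)/\log\zeta+K$.

*Lower bound.* Applying (2) to the optimal policy, and (8) at the origin, gives
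$$\lambda_1v(1,0)+\lambda_2v(0,1)=g\ge\frac{c}{1-\rho}.\tag{11}$$
By the definition of $f$,
$$f(1,1)=(\mu_1-\mu_2)\big(v(1,1)-v(0,1)\big)-\mu_2\big(v(0,1)-v(1,0)\big).\tag{12}$$
The first term is nonnegative and $f(1,1)\le K$, so $v(1,0)\le v(0,1)+K$. By (11), eventually $n(0,1)=\mu_2v(0,1)\ge c/(1-\rho)$.

Equation (5) and Lemma 6 give
$$n\ge P_2n-Kx\quad\text{on }\mathcal I.\tag{13}$$
For $1\le j<k$, apply (13) along the path $(1,j),\dots,(1,1),(0,1)$. Its transition probabilities stay away from zero, so eventually $n(1,j)\ge c/(1-\rho)$.

Now start at $(x,y)$ with $x\ge2$, and stop on killing or on reaching column $1$. That column can only be entered in a row $j<k$. By translation invariance, it is reached with probability $H(x-1,y)$. Since $X_t\le x+t$, summing (13) up to the stopping time gives
$$n(x,y)\ge\frac{c\,\zeta^x}{1-\rho}-Kx.$$
Put $\Lambda=\log\frac1{1-\rho}$. The right side is eventually positive at
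$$x=\Big\lfloor\frac{\Lambda-2\log\Lambda}{\log(1/\zeta)}\Big\rfloor.$$
Thus $T(y)\ge x$, which completes the proof. ∎

### D Proof of Proposition 5

Constants are again uniform along the sequence. Equations (11) and (12) also hold in Model T. Put $b=f(1,1)$ and $\Delta=v(0,1)-v(1,0)$.

The function $\tilde\ell(x)=\delta(x+1)/(k\mu_1-\lambda_1)$ satisfies $\tilde\ell\ge\delta+P_1\tilde\ell$, because $(x+1)r(x)-xr(x-1)\ge k$ for $x\ge1$. For $\theta<1$, the function
$$w=\big(f_\theta^+-f_\theta^+(1,1)-\tilde\ell\big)^+$$
vanishes at $(1,1)$ and satisfies $w\le\theta P_1w$ elsewhere on $\mathcal I$. Hence $w=0$. Let $\theta_j\uparrow1$, and recall that the paths of Lemma 4 pass through $(1,1)$. We obtain
$$-b^-\le f(x,y)\le b^++Kx\quad\text{on }\mathcal I.\tag{14}$$

At $(1,1)$, equation (5) reads
$$b=\delta+\lambda_1f(2,1)+\lambda_2f(1,2)+(\mu_1s_2+\mu_2s_1)b^+-(\mu_1s_1+\mu_2s_2)b^--\mu_1\mu_2s_2\Delta.\tag{15}$$
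By (12), $-\mu_2\Delta\le b$. If $b>0$, then (14) and (15) give
$$\big(\mu_1(s_1-s_2)+\mu_2s_2\big)b\le K.$$
Thus $b$ is bounded above.

Suppose that $b$ is also bounded below along a subsequence. By (14) and (15), $\Delta$ is bounded. By (12), so is $v(1,1)-v(0,1)$. Consequently $D_1v(1,1)$, $D_2v(1,1)=D_1v(1,1)-b$ and $Gv(1,1)$ are bounded.

Subtracting (8) at $(0,1)$ and $(1,1)$, and using monotonicity of $v$, gives
$$s_1\mu_2v(0,1)=Gv(0,1)\le Gv(1,1)+(\lambda_1+\lambda_2)\big(v(1,1)-v(0,1)\big).$$
Hence $v(0,1)$ and $v(1,0)=v(0,1)-\Delta$ are bounded. This contradicts (11), so $b\to-\infty$.

By (5) and (14), inequality (13) holds here too. From any fixed $(x,y)\in\mathcal I$, the kernel $P_2$ can move down to $(x,1)$ and then left to $(1,1)$, with transition probabilities bounded away from zero. Applying (13) along this path gives $n(x,y)\to\infty$.

In particular, $f(2,1)<0$ eventually. By Lemmas 2 and 3, priority to class 1 is then not optimal. ∎
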